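\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Cat}[1]{\mathbf{#1}}
\newcommand{\D}{\Cat{D}}
\newcommand{\Dk}{\Cat{D}_{kck}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\effect}[1]{\mathfrak{E}(#1)}
\newcommand{\andthen}{\mathbin{\&}}
\newcommand{\pp}{^{\perp\perp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Logic of Dagger Kernels from One Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heunen and Jacobs showed that the kernels in a dagger kernel category
form orthomodular lattices, with Sasaki connectives arising from an
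adjunction, and that the Boolean case supports a universal category of
``partial injections''. This paper gives a short, self-contained proof
of these results. It rests on one formula,
$m\wedge f^\perp=m\circ(m^\dag\circ f)^\perp$. Applied once, the formula
gives meets, composites of kernels and image factorisation. Applied
twice, it gives the Sasaki projection. Applied three times, it turns the
identity $g^{\perp\perp\perp}=g^\perp$ into the orthomodular law.
\end{abstract}

\section{Introduction}

A dagger on a category reverses each map $f\colon X\to Y$ to a map
$f^\dag\colon Y\to X$, as the converse does for relations and the adjoint
for bounded operators. If every map also has a kernel $k$ with
$k^\dag\circ k=\id$, one speaks of a dagger kernel category. The kernels
into an object $X$ then form a poset $\KSub(X)$, which consists of the
subsets of $X$ in the first example and of the closed subspaces in the
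second.

Heunen and Jacobs~\cite{HJ} developed the logic of these posets. Their
main results, as summarised in~\cite[Section~2]{Jacobs}, are that each
$\KSub(X)$ is an orthomodular lattice, that kernels have pullbacks, that
pullback has a left adjoint given by image factorisation, and that this
adjunction produces the Sasaki hook and the and-then connective. The two
statements that they label as theorems build on this. The first
characterises the categories whose kernel lattices are Boolean algebras.
The second constructs from such a category $\D$ a universal category $\Dk$
of cokernel-kernel pairs. All of these results are proved below, from the
definitions and with no additional hypotheses.

The subject has a longer history. Foulis~\cite{Foulis} proved that the
closed projections of a Baer $*$-semigroup form an orthomodular lattice.
A categorical precursor, identified in~\cite{HJ}, is due to
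Crown~\cite{Crown}, and the two settings are compared
in~\cite{Jacobs,Harding}. That suitable projections force orthomodularity
goes back to Finch~\cite{Finch69}, and the Sasaki adjunction appears
in~\cite{Finch70}. Recent versions for orthosets are in~\cite{LV,PV};
there the orthoclosed sets form a lattice from the outset, whereas for
kernels the existence of meets is part of the problem. Boolean dagger
kernel categories are related to inverse categories in~\cite{Schwab}.

The expression at the centre of our proof is not new. It is the pullback
formula of~\cite{Freyd,HJ} followed by a kernel, and it is the analogue of
Foulis's formula $e(f'e)'$ for the meet of two projections. The Galois
connection between direct and inverse images is likewise standard in
categories with kernels and cokernels~\cite{Grandis}. What we contribute
is a shorter route. We establish the formula at the very start, for a
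kernel $m$ and an \emph{arbitrary} map $f$, before knowing that kernels
compose. Since $m^\dag\circ m=\id$, it can be iterated, and the structure
of $\KSub(X)$ is read off from the first three iterates. We then treat
$\Dk$ as a subcategory of $\D$, so that its structure is inherited and
does not have to be constructed.

Section~\ref{KernelSec} proves the formula and orthomodularity, and
Section~\ref{ExampleSec} illustrates them. Section~\ref{FactorSec} deals
with images. Section~\ref{LogicSec} contains the Sasaki connectives and the
two theorems about Booleanness. Section~\ref{ConclSec} compares the
argument with earlier ones.

\section{Daggers and kernels}\label{KernelSec}

From now on composition is written as juxtaposition. A \emph{dagger}
satisfies $\id^\dag=\id$, $(gf)^\dag=f^\dag g^\dag$ and $f^{\dag\dag}=f$.
A map $m$ is a \emph{dagger mono} if $m^\dag m=\id$, and \emph{unitary} if
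also $mm^\dag=\id$.

\begin{definition}
A \emph{dagger kernel category} is a category with a dagger and a zero
object, in which every map $f$ has a kernel $\ker(f)$ that is a dagger
mono. A \emph{morphism} of such categories is a functor preserving the
dagger, zero objects and kernels.
\end{definition}

We work in a fixed dagger kernel category $\D$. As in~\cite{HJ}, a
\emph{kernel} is always taken to be a dagger mono, and a \emph{cokernel}
is the dagger of a kernel.

For arbitrary maps $f,g$ with the same codomain, write $f\leq g$ if $f$
factors as $gh$, and $f\equiv g$ if $f\leq g\leq f$. Postcomposition
preserves this preorder. The poset $\KSub(X)$ consists of the kernels into
$X$ modulo $\equiv$, and in lattice expressions a kernel stands for its
class. If $m$ is a dagger mono, then
\begin{equation}\label{FactorEqn}
  f\leq m \iff f=mm^\dag f .
\end{equation}
Hence equivalent dagger monos $m,n$ satisfy $m=nu$ with $u=n^\dag m$
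unitary. A dagger mono equivalent to a kernel is itself a kernel, because
the same maps factor through it.

Write $f\perp g$ if $g^\dag f=0$, and put $f^\perp=\ker(f^\dag)$. By the
definitions,
\begin{align}
  f\leq g^\perp &\iff f\perp g \iff g\leq f^\perp, \label{GaloisEqn}\\
  hf\perp g &\iff f\perp h^\dag g. \label{AdjointEqn}
\end{align}
The first lemma collects the usual consequences of the Galois
connection~\eqref{GaloisEqn}.

\begin{lemma}\label{GaloisLem}
The operation $(-)^\perp$ reverses $\leq$, and
$f^{\perp\perp\perp}\equiv f^\perp$ for every map $f$. Every kernel $k$
satisfies $k\pp\equiv k$, and $f\pp$ is the least kernel above $f$.
\end{lemma}

\begin{proof}
From $f^\perp\leq f^\perp$ and~\eqref{GaloisEqn} we get $f\leq f\pp$. If
$f\leq g$, then $f\leq g\pp$, so $g^\perp\leq f^\perp$
by~\eqref{GaloisEqn}. These two facts give
$f^\perp\leq f^{\perp\perp\perp}\leq f^\perp$. A kernel $k$ of $h$ is
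equivalent to $(h^\dag)^\perp$, so $k\pp\equiv k$. Finally, $f\leq k$
implies $f\pp\leq k\pp\equiv k$.
\end{proof}

Here is the formula on which everything else depends.

\begin{lemma}\label{KeyLem}
For a kernel $m\colon M\to X$ and any map $f$ into $X$, put
\[ r_m(f)=m\,(m^\dag f)^\perp . \]
A map factors through $r_m(f)$ if and only if it factors through both $m$
and $f^\perp$. Moreover $r_m(f)$ is a kernel, so that
$r_m(f)=m\wedge f^\perp$ in $\KSub(X)$.
\end{lemma}

\begin{proof}
Write $w=r_m(f)$. Only maps of the form $mx$ need to be considered, and
\[ mx\leq f^\perp \iff x\perp m^\dag f \iff x\leq(m^\dag f)^\perp
   \iff mx\leq w . \]
This is the first claim. In particular $w$ lies below the kernels $m$ and
$f^\perp$. So does $w\pp$, by Lemma~\ref{GaloisLem}, and therefore
$w\pp\leq w$. Thus the dagger mono $w$ is equivalent to the kernel $w\pp$.
\end{proof}

Since $m^\dag m=\id$, we have $r_m(mg)=mg^\perp$. Each further application
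of $r_m$ therefore just adds one $\perp$:
\begin{equation}\label{IterEqn}
  r_m^2(f)=m\,(m^\dag f)\pp, \qquad
  r_m^3(f)=m\,(m^\dag f)^{\perp\perp\perp}\equiv r_m(f).
\end{equation}

\begin{theorem}\label{OMLThm}
Each $\KSub(X)$ is an orthomodular lattice, with orthocomplement
$(-)^\perp$.
\end{theorem}

\begin{proof}
The top is $\id_X$, the bottom is $0\to X$, and $(-)^\perp$ is an
order-reversing involution by Lemma~\ref{GaloisLem}. Lemma~\ref{KeyLem}
gives meets $m\wedge n=r_m(n^\perp)$, and hence joins
$m\vee n=(m^\perp\wedge n^\perp)^\perp$. Also
$m\wedge m^\perp=r_m(m)=m\,\id^\perp=0$. If $k\leq m$, then
$k=r_m(k^\perp)$ in $\KSub(X)$, so by~\eqref{IterEqn}
\[ m\wedge(m^\perp\vee k)=r_m^2(k)=r_m^3(k^\perp)=r_m(k^\perp)=k . \]
This is the orthomodular law.
\end{proof}

The form $m=k\vee(k^\perp\wedge m)$ used in~\cite{HJ} follows by applying
the law to $m^\perp\leq k^\perp$ and taking complements. Closure of
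kernels under composition, which precedes orthomodularity there, is now a
by-product.

\begin{corollary}\label{CompCor}
Composites of kernels are kernels. If $w\leq m$ are kernels, then
$m^\dag w$ is a kernel.
\end{corollary}

\begin{proof}
For composable kernels $m,k$, the dagger mono $mk$ is equivalent to the
kernel $r_m(mk^\perp)=mk\pp$. If $w\leq m$, then $m^\dag w$ is a dagger
mono by~\eqref{FactorEqn}, and $w\equiv r_m(w^\perp)$ gives
$m^\dag w\equiv(m^\dag w^\perp)^\perp$.
\end{proof}

\subsection{Indexed categories and fibrations}

For $f\colon X\to Y$ and a kernel $n$ into $Y$, put
$f^{-1}(n)=(f^\dag n^\perp)^\perp$. With
$\coker(n)=(n^\perp)^\dag$, this is the kernel $\ker(\coker(n)f)$
of~\cite{HJ}.

\begin{lemma}\label{PullbackLem}
The kernel $f^{-1}(n)$ is a pullback of $n$ along $f$. That is, every map
$x$ into $X$ satisfies
\begin{equation}\label{PullbackEqn}
  x\leq f^{-1}(n) \iff fx\leq n .
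\end{equation}
\end{lemma}

\begin{proof}
As $n\equiv n\pp$, both sides say that $fx\perp n^\perp$,
by~\eqref{GaloisEqn} and~\eqref{AdjointEqn}. Since $n$ and $f^{-1}(n)$ are
monic, this is the universal property of a pullback.
\end{proof}

By~\eqref{PullbackEqn}, the maps $f^{-1}$ are monotone and make $\KSub$ a
contravariant functor from $\D$ to posets. The associated \emph{kernel
fibration} $\KSub(\D)\to\D$ has as objects the elements of all the posets
$\KSub(X)$. Its maps $m\to n$ are the maps $f$ of $\D$ with $fm\leq n$.

\section{Examples}\label{ExampleSec}

In the category $\Cat{Rel}$ of sets and relations, kernels correspond to
subsets $M\subseteq X$. Here $r_m(f)$ is $M$ with the range of $f$ removed,
and $r_m^2(f)$ is the intersection of $M$ with that range.

In the category $\Cat{Hilb}$ of Hilbert spaces and bounded operators,
kernels correspond to closed subspaces $M\subseteq X$, and $m^\dag$ is the
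orthogonal projection onto $M$. Lemma~\ref{KeyLem} says that a vector of
$M$ is orthogonal to the range of $f$ exactly when it is orthogonal to the
projection of that range. The second iterate $r_m^2(f)$ is the closure of
the projected range.

\section{Factorisation}\label{FactorSec}

A map $e$ is a \emph{zero-epi} if $he=0$ implies $h=0$;
by~\eqref{GaloisEqn} this means $e^\perp=0$. Dually, $g$ is a
\emph{zero-mono} if $gh=0$ implies $h=0$, that is, if $g^\dag$ is a
zero-epi. The \emph{image} of a map $f$ is the kernel
$f\pp=\ker(\coker(f))$.

\begin{proposition}\label{FactorProp}
Every map factors as $f=ie$, where $i=f\pp$ is its image and $e$ is a
zero-epi. Zero-epis have unique diagonal fill-ins against kernels, so such
a factorisation is unique up to isomorphism.
\end{proposition}

\begin{proof}
Put $e=i^\dag f$. Then $f=ie$ by~\eqref{FactorEqn}, and
$ie^\perp=r_i(f)=f\pp\wedge f^\perp=0$, so $e^\perp=0$.

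Now suppose $ge=mh$, for any zero-epi $e$ and a kernel $m$ of some map $c$.
Then $cge=0$, so $cg=0$, and $g=md$ for a unique $d$. Cancelling $m$ gives
$de=h$.
\end{proof}

\begin{proposition}\label{ExistsProp}
For $f\colon X\to Y$, the map $f^{-1}\colon\KSub(Y)\to\KSub(X)$ has the
left adjoint $\exists_f(k)=(fk)\pp$, and
$f^{-1}(n)=\exists_{f^\dag}(n^\perp)^\perp$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{GaloisLem} and~\ref{PullbackLem}, both $(fk)\pp\leq n$ and
$k\leq f^{-1}(n)$ mean $fk\leq n$. The equation is
$(f^\dag n^\perp)^\perp\equiv(f^\dag n^\perp)^{\perp\perp\perp}$.
\end{proof}

\section{Categorical logic}\label{LogicSec}

For a kernel $m$ into $X$, write $\effect{m}=mm^\dag$. The \emph{and-then}
connective and the \emph{Sasaki hook} on $\KSub(X)$ are defined by
\[ k\andthen m=\exists_{\effect{m}}(k), \qquad
   m\supset n=\effect{m}^{-1}(n). \]
By Proposition~\ref{ExistsProp} they are adjoint: $k\andthen m\leq n$ if
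and only if $k\leq m\supset n$. We show that the first of them is $r_m^2$.

\begin{proposition}\label{SasakiProp}
For $k,m,n\in\KSub(X)$,
\[ k\andthen m=m\wedge(m^\perp\vee k), \qquad
   m\supset n=m^\perp\vee(m\wedge n). \]
\end{proposition}

\begin{proof}
Put $g=m^\dag k$. For every kernel $l$ into $X$,
\[ mg\leq l \iff g\leq m^{-1}(l) \iff g\pp\leq m^{-1}(l)
   \iff mg\pp\leq l . \]
So the least kernel above $mg=\effect{m}k$ is
$mg\pp=r_m^2(k)=m\wedge(m^\perp\vee k)$. As $\effect{m}^\dag=\effect{m}$,
Proposition~\ref{ExistsProp} gives
$m\supset n=(n^\perp\andthen m)^\perp$, which is the second formula.
\end{proof}

\begin{definition}
A dagger kernel category is \emph{Boolean} if $m\wedge n=0$ implies
$m\perp n$, for all kernels $m,n$ with the same codomain.
\end{definition}

Let the kernel $w$ represent $m\wedge n$. By Lemma~\ref{KeyLem} and
Corollary~\ref{CompCor} there is a pullback square consisting of kernels:
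\begin{equation}\label{SquareEqn}
\vcenter{\xymatrix@C+2em{
  W\ar[r]^-{p=n^\dag w}\ar[d]_{q=m^\dag w}\ar[dr]^{w} & N\ar[d]^{n} \\
  M\ar[r]_-{m} & X.
}}
\end{equation}
The next result contains Theorem~26 and Proposition~27 of~\cite{HJ}. The
equivalence of its first and third points is a classical fact about
ortholattices, which here falls out of the Sasaki adjunction.

\begin{theorem}\label{BooleanThm}
The following are equivalent.
\begin{enumerate}
\item $\D$ is Boolean.
\item $k\andthen m=k\wedge m$ for all kernels $k,m$ with the same codomain.
\item Every $\KSub(X)$ is a Boolean algebra.
\item $n^\dag m=pq^\dag$ in every square~\eqref{SquareEqn}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The kernel
$k\andthen m=m\wedge(m\wedge k^\perp)^\perp$ has meet $0$ with $k^\perp$,
so it lies below $k\pp=k$. Hence $k\andthen m\leq k\wedge m$. The reverse
inequality is immediate from Proposition~\ref{SasakiProp}.

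$(2)\Rightarrow(3)$. The map $(-)\wedge m=\exists_{\effect{m}}$ is a left
adjoint, so it preserves joins. Thus the complemented lattice $\KSub(X)$ is
distributive.

$(3)\Rightarrow(1)$. If $m\wedge n=0$, then
$m=(m\wedge n)\vee(m\wedge n^\perp)\leq n^\perp$.

$(2)\Rightarrow(4)$. We have $nn^\dag m\leq m\andthen n\equiv w\leq n$.
Using~\eqref{FactorEqn} twice, $nn^\dag m=ww^\dag nn^\dag m=ww^\dag m$.
Composing with $n^\dag$ gives $n^\dag m=pq^\dag$.

$(4)\Rightarrow(1)$. If $w=0$, then $p=0$, so $n^\dag m=0$.
\end{proof}

We turn to the construction that produces partial injections from
relations.

\begin{definition}[{\cite[Definition~28]{HJ}}]\label{KckDef}
For Boolean $\D$, the objects of $\Dk$ are those of $\D$. A map $X\to Y$ is
a pair $(c,k)$ of a cokernel $c\colon X\to M$ and a kernel $k\colon M\to Y$,
taken up to isomorphism of $M$. Identities are $(\id,\id)$, and
$(c,k)^\dag=(k^\dag,c^\dag)$. The composite of $(c,k)$ followed by $(d,l)$
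is $(q^\dag c,\,lp)$, where $p,q$ come from the square~\eqref{SquareEqn}
with $m=k$ and $n=d^\dag$.
\end{definition}

There is no need to check that this defines a category, because the pairs
can be replaced by their composites.

\begin{lemma}\label{SubcatLem}
The assignment $(c,k)\mapsto kc$ identifies $\Dk$ with a subcategory of
$\D$ that is closed under the dagger and contains all kernels of $\D$.
\end{lemma}

\begin{proof}
Isomorphic pairs have the same composite. Conversely, $k=(kc)c^\dag$ shows
that $k\equiv kc$. So if $kc=k'c'$, then $k'=ku$ with $u$ unitary, and
$c'=u^\dag c$. The assignment is thus injective. It evidently preserves
identities and daggers, and it sends $(\id,k)$ to $k$. Finally,
$(q^\dag c,lp)$ is a cokernel-kernel pair by Corollary~\ref{CompCor}, and
$(ld)(kc)=(lp)(q^\dag c)$ by Theorem~\ref{BooleanThm}(4).
\end{proof}

Write $J\colon\Dk\to\D$ for the inclusion. The following is Theorem~29
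of~\cite{HJ}. In the last point the category $\Cat{E}$ need not be assumed
Boolean.

\begin{theorem}\label{KckThm}
Let $\D$ be a Boolean dagger kernel category.
\begin{enumerate}
\item $\Dk$ is a Boolean dagger kernel category, and $J$ is a morphism of
dagger kernel categories.
\item The square of kernel fibrations
\[\xymatrix@R-.5pc{
  \KSub(\Dk)\ar[r]\ar[d] & \KSub(\D)\ar[d] \\
  \Dk\ar[r]_-{J} & \D
}\]
is a pullback.
\item In $\Dk$, the kernels, dagger monos, monos and zero-monos coincide.
\item If every zero-mono of a dagger kernel category $\Cat{E}$ is a kernel,
then each morphism $F\colon\Cat{E}\to\D$ equals $JG$ for a unique morphism
$G\colon\Cat{E}\to\Dk$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use one observation, which follows from~\eqref{FactorEqn} and
Lemma~\ref{SubcatLem}:
\begin{itemize}
\item[$(*)$] if a map $g$ of $\Dk$ factors in $\D$ through a kernel $k$,
then the mediating map is $k^\dag g$, which lies in $\Dk$.
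\end{itemize}

(1) Zero maps are composites of a cokernel $X\to0$ and a kernel $0\to Y$,
so zero objects of $\D$ are zero objects of $\Dk$. By $(*)$, the kernel in
$\D$ of a map of $\Dk$ is also its kernel in $\Dk$. So $\Dk$ is a dagger
kernel category and $J$ is a morphism. Each kernel $k$ of $\D$ arises in
this way, namely from the cokernel $(k^\perp)^\dag$. The two categories
therefore have the same kernels, and by $(*)$ these are ordered in the same
way. Hence $\Dk$ is Boolean, by Theorem~\ref{BooleanThm}.

(2) The two total categories have the same objects. For $f$ in $\Dk$, the
condition $fm\leq n$ has the same meaning in $\Dk$ as in $\D$, by $(*)$. So
$\KSub(\Dk)$ is exactly the part of $\KSub(\D)$ lying over $\Dk$.

(3) Each of the four classes is contained in the next. Let $kl^\dag$ be a
zero-mono of $\Dk$, with $k,l$ kernels. From $kl^\dag l^\perp=0$ we get
$l^\perp=0$, so $l\equiv l\pp\equiv\id$. Thus $l$ is unitary, and $kl^\dag$
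is a dagger mono equivalent to $k$, hence a kernel.

(4) Factor a map of $\Cat{E}$ as $f=ie$, by Proposition~\ref{FactorProp}.
Then $e^\dag$ is a zero-mono, hence a kernel, and so
$F(f)=F(i)F(e^\dag)^\dag$ lies in $\Dk$. Therefore $F$ restricts to a
functor $G$ into the subcategory $\Dk$, necessarily uniquely. It is a
morphism because daggers, zero objects and kernels in $\Dk$ are computed as
in $\D$.
\end{proof}

\section{Conclusions}\label{ConclSec}

The proof needs only the Galois connection~\eqref{GaloisEqn}, the
rule~\eqref{AdjointEqn} and the equation $m^\dag m=\id$. It dispenses with
the following steps of~\cite{HJ}, whose numbering we take from the arXiv
version.
\begin{itemize}
\item Orthomodularity is reached there through the stability of dagger epis
under pullback along kernels (Lemma~4), a diagram chase showing that
cokernels compose (Lemma~6), and a further argument with two pullbacks and
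the preservation of joins (Proposition~7). These are replaced by
Lemma~\ref{KeyLem} and the identity $r_m^3\equiv r_m$.
\item The ten-step calculation of the Sasaki hook (Proposition~24) is
replaced by the description of $r_m^2$ in~\eqref{IterEqn}. Both
characterisations of Booleanness then follow from the single equation
$k\andthen m=k\wedge m$.
\item Kernels, intersections and Booleanness in $\Dk$ (Theorem~29) are no
longer computed on pairs. They are inherited from $\D$ through $(*)$.
\end{itemize}
In the semigroup approach~\cite{Foulis}, a meet is a product of two
projections, and one must show that they commute and that their product is
closed. Using the kernel $m$ in place of the projection $mm^\dag$ removes
the first task, and Lemma~\ref{KeyLem} settles the second in the same step
as the universal property. We know of no earlier proof that obtains the
theory by iterating this lemma, although its ingredients are classical. The
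results of~\cite{HJ} on ordering homsets and on atomicity and completeness
are separate from those treated here, and we have not revisited them.

\end{document}
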